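# The Favrie–Gavrilyuk approximation with ill-prepared data: uniform stability and sharp convergence rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniform existence and stability for the Favrie–Gavrilyuk relaxation of the Serre–Green–Naghdi equations without assuming that any time derivative is initially bounded. The result allows topography and needs no relation between the relaxation parameter $\lambda$ and the shallowness parameter $\mu$. For equilibrium initial data, the error is $O(1/\lambda)$ for the depth and $O(\sqrt{\mu/\lambda})$ for the velocity, uniformly in $\mu$. We prove that both rates are attained, and that the solution develops oscillations of wavelength $\sqrt\mu$.

## 1. Introduction

We work on $\mathbb R^d$ or $(\mathbb R/2\pi\mathbb Z)^d$, with $d\in\{1,2\}$. For $\lambda\ge2$ and $0<\mu\le1$, put
$$\varepsilon=\lambda^{-1/2},\qquad \delta=(\mu/3)^{1/2},\qquad \ell=(\varepsilon^2+\delta^2)^{1/2}\le1 .$$
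Let $b(x)$ be the bottom, $\beta\in\{0,1\}$, and $D=\partial_t+u\cdot\nabla$. Consider, for $U=(h,u,\eta,w)$,
$$
\begin{aligned}
&Dh+h\nabla\cdot u=0,\\
&hDu+h\nabla(h+b)+\delta^2\Big[\nabla P+\Big(\frac{3P}{2\eta}+\frac{3\beta}{4}hD^2b\Big)\nabla b\Big]=0,\\
&D(\eta+\tfrac32b)=w,\\
&h\eta\,Dw=P .
\end{aligned}\tag{1}
$$
The Serre–Green–Naghdi system **(SGN)** is (1) with the constraint $\eta=h$. The Favrie–Gavrilyuk system **(FG)** is (1) with the pressure law
$$P=\varepsilon^{-2}\eta\,(1-\eta/h).$$
For $b=0$ these are the systems of [FG, D]. For $\beta=0$, (FG) is the mild-slope model of [B]; see also [W, §3.2]. For $\beta=1$, (SGN) is the full system with topography.

### Known results

Duchêne [D, Theorem 1.3] treats $b=0$ and $\lambda\mu\gtrsim1$. Up to constants, his unknown is $\mathbf V=(h-1,u,\frac\delta\varepsilon(\eta-h),\delta w/h)$. He proves a uniform lifespan and a uniform $H^s$ bound if, for some $1\le m\le s$,
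$$\sum_{j\le m}\|\partial_t^j\mathbf V\|_{H^{s-j}}+\sum_{m<j\le s}(\lambda\mu)^{(m-j)/2}\|\partial_t^j\mathbf V\|_{H^{s-j}}=O(1)\quad\text{at }t=0 .$$
Data prepared to high order, by solving elliptic problems, give an error $O(\mu/\lambda)$. Topography is left open there.

The strongest result I know is that of Duchêne, Duran and Msheik [DDM, §1.3], which follows the three-scale theory of [CJS]. They treat a general class of systems with $\varepsilon\le\delta$, including a hyperbolization of (SGN) with topography. For some $j_\sharp\ge j_0\ge1$ and $i_0\ge 0$ with $i_0+j_0>1+d/2$, they require
$$\sum_{j<j_\sharp}\|\partial_t^j\mathbf V\|_{H^{s-j}}+\varepsilon^{j_\sharp-j_0}\delta^{-i_0}\|\partial_t^{j_\sharp}\mathbf V\|_{H^{s-j_\sharp}}=O(1)\quad\text{at }t=0 .$$
Oscillations of time frequency $1/\varepsilon$ may thus have amplitude at most $\varepsilon\delta^{i}$, with $i>d/2$. They allow $j_0=0$ only if the derivatives of the symmetrizer are $O(\varepsilon/\delta)$, which fails for (FG). They also illustrate, with model problems and numerics, the creation of the spatial scale $\delta$.

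### What is new

1. The admissible amplitude rises from $\varepsilon\delta^{i}$, $i>d/2$, to $\delta\ell^{d/2}$. This does not tend to zero with $\varepsilon$. For fixed $\mu$, we obtain Duchêne's theorem with $m=0$.
2. There is no condition on $\lambda\mu$, and topography is allowed. Small perturbations exist on the whole time interval of the (SGN) solution.
3. We find the exact convergence rates for equilibrium data. These data excite oscillations of amplitude $\varepsilon\delta$, which for $d=2$ neither condition above admits as $\mu\to0$.
4. We prove the creation of the scale $\delta$ for the nonlinear system.

We borrow two ideas from Métivier and Schochet [MS]: differentiating with the variable-coefficient acoustic operator, and using a suitably weighted curl. Here there is also a second stiff term, of size $1/\ell$, which couples the acoustic and non-acoustic components. We handle it by assembling both ingredients into one Hodge-type Laplacian whose symbol is scalar.

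## 2. Results

Fix an integer $s>1+d/2$. For $k\in\mathbb N$ set
$$\|f\|_k^2=\sum_{|\nu|\le k}\|(\ell\partial)^\nu f\|_{L^2}^2,\qquad N_k(h,u,\eta,w)=\big\|\big(h,\ u,\ \tfrac\delta\varepsilon(h-\eta),\ \delta w\big)\big\|_k .$$
We assume throughout:

**(A)** $U^\circ=(h^\circ,u^\circ,h^\circ,w^\circ)$ solves (SGN) on $[0,T]$, with pressure $P^\circ$ and $h^\circ\ge2h_*>0$. All space-time derivatives of $(h^\circ-1,u^\circ,b)$ of order at most $s+20$ are bounded by $K$ in $L^\infty_tL^2_x$.

For $b=0$ or $\beta=1$, smooth data give such solutions with $T$ and $K$ independent of $\mu$ [AL, DI]. Constants may depend on $s,T,K,h_*$, but **never on $\varepsilon$ or $\delta$**.

Let $\bar D=\partial_t+u^\circ\cdot\nabla$. Define a corrected profile $\bar U$ by
$$\eta^{(0)}=h^\circ,\qquad \eta^{(j+1)}=h^\circ-\varepsilon^2(h^\circ)^2\bar D^2(\eta^{(j)}+\tfrac32b),$$
$$\bar U=(\bar h,\bar u,\bar\eta,\bar w)=\big(h^\circ,\ u^\circ,\ \eta^{(2)},\ \bar D(\eta^{(2)}+\tfrac32b)\big).$$
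Then
$$N_s(\bar U-U^\circ)\le C\varepsilon\delta\le C\delta\ell^{d/2}.\tag{2}$$

**Theorem 1 (ill-prepared data).** For every $R>0$ there are $\varepsilon_0,C>0$ and $T_R\in(0,T]$ with the following property. Suppose that $\varepsilon\le\varepsilon_0$, that $h_0,\eta_0\ge h_*$, and that
$$\mathcal N:=N_s(U_0-\bar U(0))\le R\,\delta\ell^{d/2}.$$
Then the $H^s$ solution of (FG) with data $U_0$ exists on $[0,T_R]$. It satisfies $h,\eta\ge h_*/2$, $\|(h,u,\eta)\|_{W^{1,\infty}}\le C$, and
$$N_s\big(U(t)-\bar U(t)\big)\le C\,(\mathcal N+t\,\varepsilon^2\delta\ell).\tag{3}$$
Moreover, there is $R_*>0$ such that $T_R=T$ for $R\le R_*$.

By (2), the hypothesis on $\mathcal N$ may be stated with $U^\circ(0)$ in place of $\bar U(0)$, after changing $R$. When $\varepsilon\le\delta$, the size $\delta\ell^{d/2}$ is the largest that is compatible with a uniform Lipschitz bound: add $R\delta\varphi(x/\delta)$ to $u_0$, with $\varphi$ a bump function.

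Taking $U^\circ=\bar U=(1,0,1,0)$ gives the case $m=0$.

**Corollary 2.** Let $b=0$ and $\mu\ge\mu_0>0$. Suppose that $h_0,\eta_0\ge h_*$ and
$$\|(h_0-1,\ u_0,\ \lambda^{1/2}(\eta_0-h_0),\ w_0)\|_{H^s}\le R .$$
For large $\lambda$, the solution exists, and this norm stays uniformly bounded, on a time interval independent of $\lambda$.

The *equilibrium data* are $U_0=U^\circ(0)$, that is,
$$\eta_0=h_0,\qquad w_0=-h_0\nabla\cdot u_0+\tfrac32u_0\cdot\nabla b .$$

**Theorem 3 (rates).** There are $\varepsilon_0,C>0$ and $T_1\in(0,T]$ such that, for $\varepsilon\le\varepsilon_0$, the solution with equilibrium data exists on $[0,T_1]$ and satisfies
$$\|u-u^\circ\|_s\le C\varepsilon\delta,\qquad \|h-h^\circ\|_{s-1}\le C\varepsilon^2 .$$
If $d=1$, or if $\lambda\mu\ge C$, this holds on $[0,T]$.

**Theorem 4 (sharpness and small scales).** Let $b=0$, $s\ge3$, and $\|P^\circ(0)\nabla h^\circ(0)\|_{L^2}\ge\kappa>0$. There is $c=c(\kappa)>0$ such that, for $\delta\le c$ and $\varepsilon\le c\delta$, the solution with equilibrium data satisfies
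$$\sup_{t\le\varepsilon/\delta}\|h-h^\circ\|_{L^2}\ge c\,\varepsilon^2,\qquad \sup_{t\le\varepsilon/\delta}\|\nabla^k(u-u^\circ)\|_{L^2}\ge c\,\varepsilon\delta^{1-k}\quad(0\le k\le s).$$

If $u_0=0$, then $P^\circ(0)=h_0^3\Delta h_0+O(\delta^2)$. The hypothesis then holds, for small $\delta$, for every fixed nonconstant $h_0$.

Taking $\varepsilon=c\delta$ gives $\sup_t\|u\|_{H^3}\gtrsim1/\delta$ as $\delta\to0$. So the uniform $H^s$ bound of [D] is false for equilibrium data when $s\ge3$. In this regime the error is of order $\mu$, whereas (SGN) approximates water waves to order $\mu^2$. The next result restores that accuracy without any elliptic problem.

**Corollary 5.** Let $P_1$ and $P_2$ be the differential polynomials in $(h_0,u_0,b)$ obtained from $h^2D^2(h+\frac32b)$ and its material derivative by eliminating time derivatives with $Dh=-h\nabla\cdot u$ and $Du=-\nabla(h+b)$. Take
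$$(h_0,u_0)=(h^\circ,u^\circ)(0),\qquad\eta_0=h_0-\varepsilon^2P_1,\qquad w_0=w^\circ(0)-\varepsilon^2P_2 .$$
For $\varepsilon\le\varepsilon_0$, the solution exists on $[0,T]$ and $\|(h-h^\circ,u-u^\circ)\|_s\le C\varepsilon\delta\ell^2$. This is $O(\mu^2)$ when $\lambda\mu\ge1$.

These results ask more regularity of the (SGN) solution than [D] does. Errors of order one in $w_0$ are covered only when $\mu$ is bounded below.

## 3. The error equation

Put $\theta=\delta/\ell$ and $\tau=\varepsilon/\ell$, so that $\theta^2+\tau^2=1$. We write $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|_{-1}$ for the norm dual to $\|\cdot\|_1$.

### 3.1. Local norms

Coefficients are measured in the norms
$$|a|_k^2=\sup_{x_0}\ \ell^{-d}\sum_{|\nu|\le k}\int_{|x-x_0|<\ell}|(\ell\partial)^\nu a|^2 .$$
After the dilation $x=\ell x'$, these are Kato's uniformly local Sobolev norms [K]. Since $s-1>d/2$, the Sobolev and product inequalities on unit balls give, uniformly in $\ell$,
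$$
\begin{gathered}
\|a\|_{L^\infty}\lesssim|a|_{s-1},\qquad |a|_k\le\ell^{-d/2}\|a\|_k,\qquad |a|_k\lesssim\|a\|_{W^{k,\infty}},\\
\|af\|_k\lesssim|a|_j\|f\|_k\qquad(j\in\{s-1,s\},\ -1\le k\le j).
\end{gathered}\tag{4}
$$
The case $k=-1$ follows by duality. Bounds in $|\cdot|_{s-1}$ and $|\cdot|_s$ are preserved by products and by composition with smooth functions.

### 3.2. A symmetric form

Set
$$\rho=\eta/h,\qquad r=(w-\tfrac32u\cdot\nabla b)/\eta,\qquad \Pi=\tfrac12h^2+\delta^2P .$$
Let $M$ be the positive symmetric matrix of the quadratic form
$$(v,z)\mapsto|v|^2+(\eta z+\tfrac32\delta\nabla b\cdot v)^2+\tfrac34\beta(\delta\nabla b\cdot v)^2\qquad\text{on }\mathbb R^d\times\mathbb R .$$
It does not depend on $h$. System (FG) is equivalent to
$$
\begin{aligned}
&D\Pi+h^2\nabla\cdot u+\frac{\delta^2}{\varepsilon^2}h\rho^2(\nabla\cdot u+r)=\delta^2Pr,\\
&hM\,D(u,\delta r)+(\nabla\Pi,-\delta P)=(-h\nabla b,0)+\delta F_1,\\
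&D\eta=\eta r,
\end{aligned}\tag{5}
$$
where $F_1$ is a polynomial in $(h,u,\eta,r,\nabla b,\nabla^2b,\delta)$.

The first line follows by differentiating $\Pi$ and using $Dh=-h\nabla\cdot u$ and $D\eta=\eta r$. For the second line, replace $P/\eta$ by $hDw$ in the momentum equation, multiply the last equation of (1) by $\delta$, and use
$$Dw=\eta(Dr+r^2)+\tfrac32D^2b,\qquad D^2b=\nabla b\cdot Du+\nabla^2b(u,u).$$

Since $\partial_h\Pi>0$, we may use $(\Pi,u,\delta r,\eta)$ as unknowns. After dividing its first line by $h^2+\delta^2\varepsilon^{-2}h\rho^2$, system (5) is symmetric hyperbolic on $\{h,\eta>0\}$. For fixed $\varepsilon,\delta$ it therefore has a unique local $H^s$ solution. This solution continues, and keeps any additional regularity, while its $H^s$ norm is bounded and $h,\eta$ stay away from zero [K, BS].

We derive the a priori estimates for data in $H^{s+4}$. The general case follows, at fixed $\varepsilon,\delta$, by regularizing the data, weak compactness and uniqueness.

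A bar denotes a quantity computed from $\bar U$ with the (FG) pressure law, and $\tilde f=f-\bar f$. We take $\varepsilon$ so small that $\bar\eta\ge\frac32h_*$. The profile $\bar U$ solves the first and third equations of (1) exactly, and
$$\bar P=\bar h\bar\eta\,\bar D^2(\eta^{(1)}+\tfrac32b)=P^\circ+O(\varepsilon^2),\qquad \bar D\bar w-\frac{\bar P}{\bar h\bar\eta}=\bar D^2(\eta^{(2)}-\eta^{(1)})=O(\varepsilon^4).$$
Hence $\bar U$ solves the first and third lines of (5) exactly. It solves the second line up to a residual whose $H^s$ norm is $O(\varepsilon^2\delta^2+\varepsilon^4\delta)=O(\varepsilon^2\delta\ell)$. We also have, with all the derivatives needed below,
$$\bar h-\bar\eta=O(\varepsilon^2),\qquad \nabla\cdot\bar u+\bar r=\bar D\log\bar\rho=O(\varepsilon^2).\tag{6}$$

### 3.3. The bootstrap assumption

Put $y=\frac\delta\varepsilon(\tilde h-\tilde\eta)$ and $V=(\tilde h,\tilde u,y,\delta\tilde w)$, so that $\|V\|_k=N_k(U-\bar U)$. Assume, on some time interval,
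$$\|V\|_s\le R_1\delta\ell^{d/2},\qquad |h|_s+|\eta|_s\le\Theta,\qquad h,\eta\ge h_*/2.\tag{B}$$
**Constants $C_0$ may depend on $\Theta$ but not on $R_1$. Constants $C_1$ may depend on both.**

The function $\hat V=V/\delta$ satisfies $|\hat V|_s\le R_1$, and
$$h=\bar h+\delta\hat V_1,\quad u=\bar u+\delta\hat V_2,\quad \frac{h-\eta}{\varepsilon}=\frac{\bar h-\bar\eta}{\varepsilon}+\hat V_3,\quad w=\bar w+\hat V_4 .\tag{7}$$

Call a coefficient *regular* if it has the form $F(t,x,\hat V)$, where the derivatives of $F$ up to order $s+2$ are bounded by $C_1$ for the values of $\hat V$ allowed by (B) and on the segments joining them to $0$. A regular coefficient satisfies
$$|F|_s\le C_1,\qquad |F(t,x,\hat V)-F(t,x,0)|_s\le C_1|\hat V|_s .$$
By (7), the functions $h^{\pm1}$, $\eta^{\pm1}$, $u$, $r$, $\varepsilon P$ and $(\rho-1)/\varepsilon$ are regular. Since $\varepsilon,\delta\le\ell$, (7) also gives
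$$|\nabla(h,u,\eta)|_{s-1}\le C_1.\tag{8}$$

Write $\mathcal O$ for any linear combination of the components of $V$ with regular coefficients. For example,
$$\theta\tilde\eta=\theta\tilde h-\tau y=\mathcal O,\qquad \delta\tilde r=\eta^{-1}\big(\delta\tilde w-\bar r\,\delta\tilde\eta-\tfrac32\delta\,\tilde u\cdot\nabla b\big)=\mathcal O.\tag{9}$$

Our new unknown is
$$W=(p,X,\sigma),\qquad p=\tau\tilde\Pi,\qquad X=(v,z)=(\tilde u,\delta\tilde r),\qquad\sigma=\theta\tilde\eta .$$
Define
$$Gp=(\ell\nabla p,-\theta p),\qquad G^*X=-\ell\nabla\cdot v-\theta z,$$
$$\alpha=\tau^2h^2+\theta^2h\rho^2,\qquad\gamma_1=\theta\tau(h\rho^2-h^2)/\alpha,\qquad\gamma_2=h^2/\alpha .$$
With $\mathbf e$ the last basis vector of $\mathbb R^{d+1}$, set
$$
\begin{gathered}
S=\operatorname{diag}(\alpha^{-1},\,hM,\,\gamma_2/\eta),\qquad LW=(-G^*X,\ Gp,\ 0),\\
JW=\big(\gamma_1z,\ (\gamma_2\sigma-\gamma_1p)\mathbf e,\ -\gamma_2z\big).
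\end{gathered}
$$
The matrix $S$ is symmetric, with $C_0^{-1}\le S\le C_0$. The operator $L$ is skew-adjoint and has constant coefficients. The matrix $J$ is skew-symmetric.

**Lemma 6.** Assume (B) and $\varepsilon\le1/C_1$. Then $C_0^{-1}\|V\|_k\le\|W\|_k\le C_0\|V\|_k$ for $0\le k\le s$, and
$$S\,DW+\frac1\varepsilon LW+\frac1\ell JW=\mathcal RW+\mathfrak r,\tag{10}$$
where $\mathcal R$ is a regular matrix and $\|\mathfrak r\|_s\le C\varepsilon^2\delta\ell$.

*Proof.* Let $q=\varepsilon\delta\tilde P$. From $\varepsilon^2P=\rho(h-\eta)$ and (6),
$$q=\rho y+\varepsilon\,(\delta\tilde\rho)\,\frac{\bar h-\bar\eta}{\varepsilon^2}=y+\varepsilon\mathcal O .$$
Also $p=\tau(h\tilde h-\tilde h^2/2)+\theta q$ and $\tau\tilde h^2=\varepsilon\theta\hat V_1\tilde h$. Therefore
$$p=\tau h\tilde h+\theta y+\varepsilon\mathcal O,\qquad\sigma=\theta\tilde h-\tau y.\tag{11}$$
The leading $2\times2$ matrix has determinant $-(\tau^2h+\theta^2)$. Together with (9), this gives $W=(\Gamma_0+\varepsilon\Gamma_1)V$, with $\Gamma_0,\Gamma_1$ regular and $|\Gamma_0^{\pm1}|_s\le C_0$. The norm equivalence follows for small $\varepsilon$. It also follows that every $\mathcal O$ is a regular matrix times $W$.

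By (11) and the regularity of $(\rho-1)/\varepsilon$,
$$\theta h\rho^2p-\tau h^2\sigma=\alpha q+\varepsilon\mathcal O .$$
Since $h\rho^2=\alpha+\tau^2(h\rho^2-h^2)$, we obtain
$$\frac{\theta h\rho^2}{\varepsilon\alpha}=\frac\theta\varepsilon+\frac{\gamma_1}\ell,\qquad \delta\tilde P=\frac q\varepsilon=\Big(\frac\theta\varepsilon+\frac{\gamma_1}\ell\Big)p-\frac{\gamma_2}\ell\sigma+\mathcal O.\tag{12}$$

Now subtract from (5) the equations for $\bar U$. The first line, multiplied by $\tau$, gives
$$
\begin{aligned}
Dp+\frac{\alpha\ell}\varepsilon\nabla\cdot v+\frac\theta\varepsilon h\rho^2z={}&-\tau\Big[v\cdot\nabla\bar\Pi+\widetilde{h^2}\,\nabla\cdot\bar u+\delta^2\,\widetilde{h\rho^2}\,\frac{\nabla\cdot\bar u+\bar r}{\varepsilon^2}\Big]\\
&+\theta(\varepsilon Pz+\bar rq).
\end{aligned}
$$
The right side is $\mathcal O$ by (6) and (9). Dividing by $\alpha$ and using (12) gives the first row of (10).

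The second line gives, up to the residual,
$$hM\,DX+\Big(\frac\ell\varepsilon\nabla p,\,-\delta\tilde P\Big)=\Phi(t,x,h,u,\eta,r)-\Phi(t,x,\bar h,\bar u,\bar\eta,\bar r),$$
where
$$\Phi=(-h\nabla b,0)+\delta F_1-hM(\partial_t+u\cdot\nabla)(\bar u,\delta\bar r).$$
Every term of $\Phi$ that depends on $\eta$ or $r$ carries a factor $\delta$. By the mean value formula and (9), the right side is $\mathcal O$. With (12), this is the second row of (10).

The third line gives $D\sigma-\eta z/\ell=\bar r\sigma-\theta v\cdot\nabla\bar\eta$. Multiplying by $\gamma_2/\eta$ gives the third row. ∎

## 4. The uniform linear estimate

Put $A=S^{-1}L$, $B=S^{-1}J$, and
$$\mathcal L=D+\varepsilon^{-1}A+\ell^{-1}B .$$
Since $L$ and $J$ are skew,
$$\frac d{dt}(SY,Z)=(S\mathcal LY,Z)+(SY,\mathcal LZ)+\big((DS+S\,\nabla\cdot u)Y,Z\big).\tag{13}$$

**Proposition 7.** Assume (B). For $0\le k\le s$ and $Z\in C^0H^{k+1}\cap C^1H^k$,
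$$\|Z(t)\|_k\le C_0e^{C_1t}\|Z(0)\|_k+C_0\int_0^te^{C_1(t-t')}\|\mathcal LZ(t')\|_k\,dt' .$$
The same holds when the coefficients of $\mathcal L$ are computed from $\bar U$.

*Proof.* By density, we may take $Z$ smooth. The only equations we use are $Dh=-h\nabla\cdot u$ and $D\eta=\eta r$, which $\bar U$ also satisfies.

Call $a$ *slow* if it is a smooth function of $(h,\eta,\delta\nabla b,\theta,\tau)$. The entries of $S^{\pm1}$ and $B$ are slow. By (8) and the two equations just recalled,
$$|a|_s\le C_0,\qquad|\nabla a|_{s-1}+|Da|_{s-1}\le C_1,\qquad |Da|_s\le C_1\ \text{ if $a$ is independent of $h$}.\tag{14}$$

Let $\mathsf d_0=1$ and $\mathsf d_i=\ell\partial_i$ for $1\le i\le d$. A *word* is a composition $c\,\mathsf d_i\,c'\,\mathsf d_j\,c''$, where $c,c',c''$ act by multiplication. By (4),
$$\|c\,\mathsf d_ic'\mathsf d_jc''f\|_{k-2}\lesssim|c|_{s-1}|c'|_{s-1}|c''|_s\|f\|_k\qquad(1\le k\le s).\tag{15}$$

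**Step 1: the operator $\Lambda$.** Let $g=(hM)^{-1}$, and let $G_1,\dots,G_{d+1}$ be the components of $G$. They commute with each other and with their adjoints. With $\Xi=\eta MX$, define
$$(QX)_i=\sum_{j,k,l}G_k^*\Big[\frac\alpha\rho\,g_{kl}\,g_{ij}\,(G_l\Xi_j-G_j\Xi_l)\Big],$$
$$\Lambda(p,X,\sigma)=\big(\alpha G^*gGp,\ \ gG(\alpha G^*X)+QX,\ \ \alpha G^*gG\sigma\big).$$
Each entry of $\Lambda$ is a sum of words with slow coefficients. In each word, $c''$ is a constant or an entry of $\eta M$, so it is independent of $h$. By (15),
$$\|\Lambda Z\|_{k-2}\le C_0\|Z\|_k\qquad(1\le k\le s).$$

The *frozen symbol* of a sum of words is the polynomial in $\mathsf d_1,\dots,\mathsf d_d$ obtained by treating the coefficients as constants. Since $g\Xi=\rho X$, the frozen symbol of $Q$ is $\alpha(G^*gG)I-\alpha gGG^*$. Hence **the frozen symbol of $\Lambda$ is the scalar $\alpha\,G^*gG$.**

Consider a word with slow coefficients. We can move $c$ and $c''$ to the middle, and we can exchange $\mathsf d_i$ and $\mathsf d_j$. Each operation produces errors of the form $a\,\mathsf d_l\,a'$, in which one coefficient contains $\ell\partial$ of a slow function. By (4) and (14), such an error satisfies
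$$\|a\,\mathsf d_la'f\|_{k-2}\le\min(C_0,C_1\ell)\,\|f\|_{k-1}\qquad(1\le k\le s).\tag{16}$$
So two sums of such words with the same frozen symbol differ by an operator obeying (16).

**Step 2: commutation.** We claim that
$$\|[\mathcal L,\Lambda]Z\|_{k-2}\le C_1\|Z\|_k\qquad(1\le k\le s).\tag{17}$$

*The term $D$.* We have $[D,a]=Da$ and $[D,\mathsf d_j]=-\sum_i(\partial_ju_i)\mathsf d_i$ for $j\ge1$. Thus $[D,\Lambda]$ is a sum of words, which are controlled by (8), (14) and (15). Here we use that $c''$ is independent of $h$, so that $|Dc''|_s\le C_1$.

*The term $\ell^{-1}B$.* The operators $B\Lambda$ and $\Lambda B$ have the same frozen symbol. The factor $\ell$ in (16) cancels $\ell^{-1}$.

*The term $\varepsilon^{-1}A$.* For $Z=(p,X,\sigma)$,
$$AZ=(-\alpha G^*X,\ gGp,\ 0),\qquad\Lambda Z=-A^2Z+(0,\ QX,\ \alpha G^*gG\sigma).$$
The bracket in the definition of $Q$, summed over $j$ and $l$, is antisymmetric in $(i,k)$. Hence $G^*Q=0$, and so
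$$[\Lambda,A]Z=(0,\ Q(gGp),\ 0).$$
For $X=gGp$ we have $\Xi=\rho\,Gp$. With the convention $\partial_{d+1}=0$,
$$G_l\Xi_j-G_j\Xi_l=(\ell\partial_l\rho)\,G_jp-(\ell\partial_j\rho)\,G_lp .$$
Finally, $|\ell\nabla\rho|_{s-1}\lesssim|\rho-1|_s\le C_1\varepsilon$. By (15), this cancels $\varepsilon^{-1}$, and (17) follows.

**Step 3: ellipticity.** Let $E=-\sum_{i,j=1}^d\mathsf d_i\,\alpha g_{ij}\,\mathsf d_j$. This scalar operator is uniformly elliptic. By Step 1,
$$\|(\Lambda-E)Z\|_{k-2}\le C_0\|Z\|_{k-1}\qquad(1\le k\le s).$$
An integration by parts then gives
$$(S\Lambda Z,Z)\ge C_0^{-1}\|Z\|_1^2-C_0\|Z\|_0^2.\tag{18}$$
For $2\le k\le s$ and $|\nu|=k-1$, test $(\ell\partial)^\nu EZ$ against $(\ell\partial)^\nu Z$. By (4), the commutator $[(\ell\partial)^\nu,\alpha g_{ij}]\mathsf d_jZ$ is bounded in $L^2$ by $C_0\|Z\|_{k-1}$. We obtain
$$\|Z\|_k\le C_0\big(\|\Lambda Z\|_{k-2}+\|Z\|_{k-1}\big).\tag{19}$$

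**Step 4: energies.** Define
$$\mathcal E_{2j}=(S\Lambda^jZ,\Lambda^jZ),\qquad\mathcal E_{2j+1}=(S\Lambda^{j+1}Z,\Lambda^jZ).$$
Then $\mathcal E_0$ is equivalent to $\|Z\|_0^2$. By (18) and iteration of (19),
$$C_0^{-1}\|Z\|_k^2-C_0\|Z\|_{k-1}^2\le\mathcal E_k\le C_0\|Z\|_k^2\qquad(1\le k\le s).$$
So a positive linear combination $\mathcal F_k$ of $\mathcal E_0,\dots,\mathcal E_k$ is equivalent to $\|Z\|_k^2$, with weights and constants of type $C_0$.

For $2j\le k+1$, expanding $[\mathcal L,\Lambda^j]$ and using (17) gives
$$\|\mathcal L\Lambda^jZ\|_{k-2j}\le C_0\|\mathcal LZ\|_k+C_1\|Z\|_k .$$
Insert this in (13), using the duality of $\|\cdot\|_{-1}$ and $\|\cdot\|_1$ for the odd energies. We get
$$\mathcal F_k'\le C_1\mathcal F_k+C_0\|\mathcal LZ\|_k\,\mathcal F_k^{1/2}.$$
Gronwall's lemma concludes the proof. ∎

## 5. Proof of Theorem 1 and Corollary 5

As long as (B) holds and $\varepsilon\le1/C_1$, Lemma 6 gives $\|\mathcal LW\|_s\le C_1\|W\|_s+C_0\varepsilon^2\delta\ell$. By Proposition 7 and Gronwall's lemma,
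$$\|V(t)\|_s\le C_0e^{C_1t}\,(\mathcal N+t\varepsilon^2\delta\ell).\tag{20}$$
This is (3), and the Lipschitz bound follows from (8). It remains to propagate (B). Let $\bar\Theta$ be a uniform bound for $|\bar h|_s+|\bar\eta|_s$. We use that $\ell\le\ell^{d/2}$ and that, by (9), $\|\tilde\eta\|_s\le\theta^{-1}\|V\|_s$.

**Arbitrary $R$.** Choose $\Theta=\bar\Theta+2R+4$. This fixes the constant $C_0\ge1$ in (20). Then choose $R_1=4C_0(R+1)$, which fixes $C_1$. For $t\le\min(1,C_1^{-1}\log2)$, (20) gives the first inequality of (B) with $R_1/2$ in place of $R_1$.

For the second inequality, use
$$D\tilde\eta=\eta\tilde r+\bar r\tilde\eta-\tilde u\cdot\nabla\bar\eta .$$
The right side is bounded by $C_1\ell^{d/2}$ in $\|\cdot\|_s$. By (4) and (8), $\|[D,(\ell\partial)^\nu]f\|_0\le C_1\|f\|_s$ for $|\nu|\le s$. The transport energy estimate therefore yields
$$|\tilde\eta(t)|_s\le\ell^{-d/2}\|\tilde\eta(t)\|_s\le R+C_1t,\qquad|\tilde h|_s\le|\tilde\eta|_s+\varepsilon R_1 .$$
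For small $t$ and $\varepsilon$, we get $|h|_s+|\eta|_s\le\Theta-1$.

Finally, $D\log h=-\nabla\cdot u$ and $D\log\eta=r$ give $h,\eta\ge h_*e^{-C_1t}$.

Thus (B) holds strictly at $t=0$ and is strictly improved on an interval $[0,T_R]$ independent of $\varepsilon$ and $\delta$. Continuity and the continuation criterion finish this case.

**Small $R$.** Fix $\Theta=\bar\Theta+3$. The first inequality of (B) gives $|\tilde h|_s,|\tilde\eta|_s\le R_1$. So we can fix $R_1\le1$ small enough that it implies the other two strictly. Choose $R_*$ and $\varepsilon_0\le 1/C_1$ with
$$C_0e^{C_1T}(R_*+T\varepsilon_0^2)\le R_1/2 .$$
Then (20) closes the bootstrap on $[0,T]$. ∎

**Proof of Corollary 5.** By (A), $\bar Du^\circ=-\nabla(h^\circ+b)+O(\delta^2)$, together with derivatives. Hence $P^\circ(0)=P_1+O(\delta^2)$ and $\bar DP^\circ(0)=P_2+O(\delta^2)$ in $H^s$. Also
$$\bar\eta=h^\circ-\varepsilon^2P^\circ+O(\varepsilon^4),\qquad\bar w=w^\circ-\varepsilon^2\bar DP^\circ+O(\varepsilon^4).$$
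Therefore $\mathcal N\le C\varepsilon\delta\ell^2\le R_*\delta\ell^{d/2}$ for small $\varepsilon$, and (3) gives the result. ∎

## 6. Proof of Theorem 3

By (2), Theorem 1 applies and gives
$$\|V\|_s+\|W\|_s\lesssim\varepsilon\delta.\tag{21}$$
The ratio $\mathcal N/(\delta\ell^{d/2})$ is $O(\varepsilon\ell^{-d/2})$. This is $O(\varepsilon^{1/2})$ if $d=1$ and $O(\varepsilon/\delta)$ if $d=2$. The claims on the lifespan and the velocity follow, and so does the bound on the depth when $\delta\le\varepsilon$.

Assume now $\varepsilon\le\delta$, so that $\theta\ge2^{-1/2}$. By (21), $\|\tilde h-\tilde\eta\|_s\lesssim\varepsilon^2$. It therefore suffices to prove $\|\sigma\|_{s-1}\lesssim\varepsilon^2$. We do so by comparing $W$ with the time derivative of a much smaller function.

Let $\bar{\mathcal R}=\mathcal R(t,x,0)$ and
$$\mathcal T=\bar S\bar D+\varepsilon^{-1}L+\ell^{-1}\bar J-\bar{\mathcal R}.$$
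By (10),
$$\mathcal TW=\mathfrak r+(\mathcal R-\bar{\mathcal R})W-(S-\bar S)DW-\bar S\,(v\cdot\nabla)W-\ell^{-1}(J-\bar J)W .$$
Since $d\le2$, the estimates (4), (10) and (21) give
$$|W|_s\lesssim\varepsilon,\qquad|\hat V|_s+|\nabla W|_{s-1}\lesssim\varepsilon/\delta,\qquad|DW|_{s-1}\lesssim1 .$$
Moreover, $\|S-\bar S\|_{s-1}+\|J-\bar J\|_{s-1}\lesssim\|(\tilde h,\tilde\eta)\|_{s-1}\lesssim\|\sigma\|_{s-1}+\varepsilon^2$. Hence
$$\|\mathcal TW\|_{s-1}\lesssim\|\sigma\|_{s-1}+\varepsilon^2.\tag{22}$$

At $t=0$ we have $P=0$ and $\tilde h=0$, so
$$p(0)=-\theta\varepsilon\delta\bar P(0),\qquad v(0)=0,\qquad z(0)=O(\varepsilon^2\delta),\qquad\sigma(0)=O(\varepsilon^2).\tag{23}$$
Let $Z$ solve the linear symmetric hyperbolic problem
$$\mathcal TZ=(\partial_t\bar S)Z,\qquad Z(0)=\Big(0,\ \varepsilon^2\delta\,\frac{\bar P(0)}{\bar\alpha(0)}\,\mathbf e,\ 0\Big).$$
Proposition 7, with the coefficients of $\bar U$, gives $\|Z\|_s\lesssim\varepsilon^2\delta$. The equation for $Z$ then shows that
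$$\|\partial_tZ+\varepsilon^{-1}\bar AZ\|_{s-1}\lesssim\ell^{-1}\|Z\|_s\lesssim\varepsilon^2.\tag{24}$$
This has two consequences. The last component of $\bar AZ$ vanishes, so the last component of $\partial_tZ$ is $O(\varepsilon^2)$ in $\|\cdot\|_{s-1}$. Also $-\varepsilon^{-1}\bar AZ(0)=(p(0),0,0)$, so (23) gives $\|W(0)-\partial_tZ(0)\|_{s-1}\lesssim\varepsilon^2$.

Differentiate the equation for $Z$ in time. The terms $(\partial_t\bar S)\partial_tZ$ cancel, and
$$\mathcal T\partial_tZ=-\sum_i\partial_t(\bar u_i\bar S)\,\partial_iZ+\big(\partial_t^2\bar S+\partial_t\bar{\mathcal R}-\ell^{-1}\partial_t\bar J\big)Z .$$
The right side is $O(\varepsilon^2)$ in $\|\cdot\|_{s-1}$. Apply Proposition 7 to $W-\partial_tZ$ and use (22):
$$\|\sigma(t)\|_{s-1}\lesssim\varepsilon^2+\|(W-\partial_tZ)(t)\|_{s-1}\lesssim\varepsilon^2+\int_0^t\|\sigma\|_{s-1}\,dt' .$$
Gronwall's lemma concludes the proof. ∎

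## 7. Proof of Theorem 4

Suppose the theorem is false. Then there is a sequence of solutions satisfying the hypotheses, with $\delta\to0$ and $\tau\to0$, such that one of the following holds uniformly on $[0,\tau]$:

- (a) $\|\tilde h\|_{L^2}=o(\varepsilon^2)$;
- (b) $\|(\ell\nabla)^k\tilde u\|_{L^2}=o(\varepsilon\delta)$, for one fixed $k\le s$.

In this section we divide $W=(p,v,z,\sigma)$ by $\varepsilon\delta$ and keep the same letters. Unless stated otherwise, $O$ and $o$ for functions refer to $L^\infty(0,\tau;L^2)$. By (10) and (21),
$$\|W\|_s+\|\mathcal LW\|_s=O(1).$$
By (4) and (21), $\tilde h$ and $\tilde\eta$ are $O(\tau)$ in $W^{1,\infty}$. Hence $h$, $\eta$ and $\alpha$ all equal $h_0+o(1)$ in $W^{1,\infty}$.

Put $\phi=\ell\nabla\cdot v+\theta z$ and $Y=(A+\tau B)W$, with components $(Y_p,Y_v,Y_z,Y_\sigma)$. Since $\mathcal L=D+\varepsilon^{-1}(A+\tau B)$, we have, in $\|\cdot\|_2$,
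$$\varepsilon DW=-Y+O(\varepsilon),\qquad Y=\Big(\alpha\phi,\ \frac{\ell\nabla p}h,\ -\frac{\theta p}{h\eta^2},\ 0\Big)+o(1).\tag{25}$$
Furthermore,
$$\mathcal LY=(A+\tau B)\mathcal LW+[D,A+\tau B]W=O(1).\tag{26}$$

**Step 1: under (a) or (b), the fast wave does not oscillate at scale $\ell$.** We use the following fact:

> If $f=o(1)$, $\varepsilon Df=f_1+o(1)$ and $\varepsilon Df_1=O(1)$, then $f_1=o(1)$.

To prove it, integrate along the flow of $u$, whose Jacobian is bounded above and below, over a time interval of length $\omega\varepsilon$ with $0<\omega<1$. This gives $\|f_1\|_{L^2}\le o(1)/\omega+C\omega$, and $\omega$ is arbitrary.

The mass equation and (25) give
$$
\begin{aligned}
\varepsilon D\big(\tilde h/(\theta\varepsilon^2)\big)&=-h\,\ell\nabla\cdot v+o(1),\\
\varepsilon D(\ell\nabla\cdot v)&=-h^{-1}\ell^2\Delta p+o(1),\\
\varepsilon D(\ell\nabla p)&=-\alpha\,\ell\nabla\phi+o(1).
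\end{aligned}
$$
Because $s\ge3$, applying $\varepsilon D$ to each displayed leading term gives $O(1)$.

In case (a), the first identity gives $\ell\nabla\cdot v=o(1)$. In case (b), the same follows by interpolation with $\|v\|_s=O(1)$. The second identity then gives $\ell^2\Delta p=o(1)$, hence $\ell\nabla p=o(1)$ by interpolation. The third gives $\ell\nabla\phi=o(1)$. Consequently
$$Y=(h_0z,\ 0,\ -h_0^{-3}p,\ 0)+o(1),\qquad\ell\nabla p=o(1),\qquad\ell\nabla Y_p=o(1).\tag{27}$$

**Step 2: three balance laws.** Let $\chi(x)$ be bounded in $W^{2,\infty}$, and let $\langle\cdot\rangle$ denote the time average over $[0,\tau]$. We have $[L,\chi]Y=\ell\,(\nabla\chi\cdot Y_v,\ Y_p\nabla\chi,\ 0,\ 0)$. So (26) and (27) give
$$\tau S\mathcal L(\chi Y)=(0,\ Y_p\nabla\chi,\ 0,\ 0)+o(1).\tag{28}$$

*Energy.* By (13) and (26)–(28), $\tau\frac d{dt}(SY,\chi Y)=o(1)$. With the initial values (23), this gives
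$$\Big\langle\int\chi\,(h_0^{-3}p^2+h_0z^2)\Big\rangle=\int\chi\,h_0^{-3}P^\circ(0)^2+o(1).\tag{29}$$

*Equipartition.* By (25) and (27), $\varepsilon D(pz)=h_0^{-3}p^2-h_0z^2+o(1)$ in $L^1$. Since $\varepsilon/\tau=\ell\to0$,
$$\Big\langle\int\chi\,(h_0^{-3}p^2-h_0z^2)\Big\rangle=o(1).\tag{30}$$

*Momentum.* Apply $\ell\partial_j$ to (10) and use (25). This gives
$$\tau S\mathcal L(\ell\partial_jW)=(\partial_jS)Y+o(1).$$
Let $I=(S\,\ell\partial_jW,\chi Y)$. By (13) and (28),
$$\tau I'=(\chi\,\partial_jS\,Y,Y)+(\ell\partial_jv,\ Y_p\nabla\chi)+o(1).$$
The second term on the right is $o(1)$, by an integration by parts and (27). For the same reason,
$$I=(\ell\partial_jp,\chi z)-(\ell\partial_jz,\chi p)+o(1)=o(1).$$
Hence $\langle\tau I'\rangle=I(\tau)-I(0)=o(1)$. The entries of $S$ corresponding to $p$ and $z$ equal $h_0^{-1}$ and $h_0^3$, up to $o(1)$ in $W^{1,\infty}$. Therefore
$$\Big\langle\int\chi\,\partial_jh_0\,(3h_0^{-4}p^2-z^2)\Big\rangle=o(1).\tag{31}$$

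**Step 3: conclusion.** Take $\chi=(\partial_jh_0)^2/h_0$ in (29) and (30), and $\chi=\partial_jh_0$ in (31). The left side of (31) is then the left side of (29) plus twice that of (30). Summing over $j$,
$$\int|\nabla h_0|^2\,h_0^{-4}\,P^\circ(0)^2=o(1).$$
This contradicts $\|P^\circ(0)\nabla h_0\|_{L^2}\ge\kappa$. ∎
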